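\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\pp}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Geproci sets and root systems]{Sets of points which project to complete intersections, and five root systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite set in complex $\pp^3$ is $(a,b)$-geproci, $a\le b$, if its general projection to a plane is a complete intersection of type $(a,b)$. Chiantini and Migliore proved that non-degenerate $(3,3)$-geproci sets are grids, and the classification was later extended to $a=3$. We extend it to $a\le 5$: the only non-degenerate example which is neither a grid nor a half grid is the Penrose configuration. For arbitrary $a$ we settle the range $b\ge 2a-2$: the set lies on $a$ skew lines, with exactly five exceptions, given by the roots of the reflection groups $D_4$, $F_4$, $H_4$, $G_{31}$ and $G_{32}$.
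\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to classify, in two ranges of degrees, the non-degenerate finite sets $Z\subset\pp^3_\C$ whose general projection to a plane is a complete intersection. If the two plane curves have degrees $a\le b$, such a set is called \emph{$(a,b)$-geproci}.

Most known examples consist of $b$ points on each of $a$ skew lines, or of $a$ points on each of $b$ skew lines. A geproci set with both properties is a \emph{grid}, and one with exactly one of them is a \emph{half grid}. We call $Z$ \emph{ruled} if it is a grid or a half grid. Ruled sets have a concrete description: they are the finite subsets of a union of skew lines which are stable under projecting one of the lines to a second from a third \cite[Theorem 3.0.3]{skew}. Five remarkable examples are given by the roots of finite reflection groups of rank $4$:
\begin{center}\smallskip
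\begin{tabular}{c|ccccc}
 & $D_4$ & $F_4$ & $G_{32}$ (Penrose) & $H_4$ & $G_{31}$ (Klein)\\ \hline
$(a,b)$ & $(3,4)$ & $(4,6)$ & $(5,8)$ & $(6,10)$ & $(6,10)$\\
ruled & yes & yes & no & no & yes\\
see & \cite{CM} & \cite{CM} & \cite{book} & \cite{WZ} & \cite{PSS}
\end{tabular}\smallskip
\end{center}

The classification began with the theorem of Chiantini and Migliore \cite{CM} that a non-degenerate $(3,3)$-geproci set is a grid. In \cite{book} this was extended to $a\le 3$, where $D_4$ is the only non-grid. The half grids of type $(4,4)$ were determined in \cite{44}, but there the skew lines are part of the hypothesis. We refer to \cite{survey} for a recent account. Our main results assume nothing about the position of the points.

\begin{theorem}\label{A}
Let $Z$ be a non-degenerate $(a,b)$-geproci set with $b\ge 2a-2$. Then either $Z$ consists of $b$ points on each of $a$ skew lines, or $b=2a-2$ and $Z$ is projectively equivalent to one of $D_4$, $F_4$, $G_{32}$, $H_4$, $G_{31}$.
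\end{theorem}

\begin{theorem}\label{B}
Let $Z$ be a non-degenerate $(a,b)$-geproci set with $a\le 5$. Then $Z$ is a grid, a half grid, or projectively equivalent to the Penrose configuration.
\end{theorem}

No symmetry is assumed in Theorem \ref{A}: the proof constructs the reflections. We do not obtain a complete classification, as the range $6\le a\le b\le 2a-3$ remains open.

Two ideas are taken from other subjects. One is the bound on the number of invariant lines of a plane foliation \cite{Per}, whose extremal case is known to be related to Hirzebruch's line arrangements \cite{BM}. The other is an inequality of de Borbon and Panov \cite{dBP1}, together with their proof of it by tight frames \cite{dBP2}.

The paper is organized as follows. Section \ref{back} recalls these tools. In section \ref{planes} we show that a geproci set is the set of points of a symmetric configuration of points and planes. Theorem \ref{A} is proved in section \ref{large} and Theorem \ref{B} in section \ref{small}. Section \ref{further} contains two consequences and a question.

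\section{Notation and background}\label{back}

We write $\pp^3=\pp(V)$ with $V=\C^4$. We use the same letter for a point and a vector representing it, and for a surface and its equation. Unless otherwise stated, $Z=\{z_1,\dots,z_N\}$ is a non-degenerate $(a,b)$-geproci set with $3\le a\le b$, and
\[ N=ab,\qquad s=a+b-3,\qquad r=a+b-1. \]
A \emph{$k$-line} of a finite set is a line containing exactly $k\ge2$ of its points, and a \emph{secant} is a $k$-line for some $k$. A \emph{relation of degree $j$} on points $p_i$ is a vector $(\gamma_i)$ such that $\sum\gamma_i f(p_i)=0$ for all forms $f$ of degree $j$. We use the Cayley--Bacharach theorem in the following form.

\begin{proposition}[see \cite{EGH}]\label{CB}
On a reduced complete intersection $\{p_i\}\subset\pp^2$ of type $(a,b)$, the relations of degree $a+b-3$ are the multiples of one relation $(c_i)$, and all $c_i$ are non-zero. The relations of degree $a+b-4$ are the vectors $(c_i\lambda(p_i))$ with $\lambda$ a linear form.
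\end{proposition}

\begin{remark}\label{indep}
A relation on a subset of $Z$ is also a relation on its projection. Hence no proper subset of $Z$ has a non-zero relation of degree $s$. In particular $Z$ does not contain $r=s+2$ collinear points.
\end{remark}

\begin{lemma}\label{remove}
If $\ell$ is a $k$-line of $Z$, then $k\le a$ or $k=b$. If $k=b$ then $Z\setminus\ell$ is geproci of type $(a-1,b)$. If $k=a<b$ then it is geproci of type $(a,b-1)$.
\end{lemma}

\begin{proof}
Let $F,G$, of degrees $a,b$, define the general projection, and let $L$ define the image of $\ell$. If $L$ divides $F$, then $k=b$ and $F/L,G$ define the remaining points. Otherwise $k\le a$. If $k=a$, then $G\equiv hF \bmod L$ for some $h$, and $F,(G-hF)/L$ define the remaining points.
\end{proof}

\begin{theorem}[\cite{CM}, {\cite[Chapter 4]{book}}]\label{three}
A non-degenerate $(a,b)$-geproci set with $a\le3$ is a grid or is projectively equivalent to $D_4$.
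\end{theorem}

A \emph{foliation of degree $e$} on $\pp^2$ is given by a $1$-form $\sum A_jdx_j$, where $A_0,A_1,A_2$ are coprime forms of degree $e+1$ with $\sum x_jA_j=0$. A line is \emph{invariant} if the $1$-form pulls back to zero on it. For $e=0$ the invariant lines form a pencil.

\begin{proposition}[\cite{Per}]\label{fol}
A foliation of degree $e\ge1$ has at most $3e$ invariant lines.
\end{proposition}

A set $X$ of $n$ points in $\pp(\C^d)$ is \emph{stable} if every vector subspace of dimension $j$, $0<j<d$, contains fewer than $jn/d$ of them. By the Kempf--Ness theorem \cite{KN}, a stable set has a \emph{balanced metric}, unique up to a scalar. This is a Hermitian inner product for which the orthogonal projectors $\pi_x$ onto the points satisfy $\sum_{x\in X}\pi_x=(n/d)\,\mathrm{Id}$.

\begin{proposition}[\cite{dBP1,dBP2}]\label{frame}
Let $X$ be stable, and let $k_\ell$ be the number of its points on a secant $\ell$. Then
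\[ \sum_\ell k_\ell\ \ge\ (1-2/d)\,n^2+n. \]
If equality holds then, in the balanced metric, the two points of every $2$-line are orthogonal, and for $k_\ell\ge3$ every automorphism of $\ell$ preserving $X\cap \ell$ is unitary.
\end{proposition}

\begin{proof}
Put $S_\ell=\sum_{x\in\ell}\pi_x$. Then $\tr S_\ell^2\ge k_\ell^2/2$, with equality exactly when the induced metric on $\ell$ is balanced. Since $\sum k_\ell(k_\ell-1)=n(n-1)$, we have
\[ \frac{n^2}{d}=\sum_{x,x'}\tr(\pi_x\pi_{x'})=n+\sum_\ell(\tr S_\ell^2-k_\ell)\ge n+\frac{n(n-1)-\sum k_\ell}{2}. \]
In case of equality every secant is balanced. The last assertion follows from uniqueness, since $k\ge3$ distinct points of $\pp^1$ are stable.
\end{proof}

\section{Generalities on planes and secants}\label{planes}

Everything that follows rests on this incidence statement.

\begin{theorem}\label{inc}
There is a set $Z^*$ of $N$ planes, called \emph{rich}, with the following properties. Each rich plane contains exactly $r$ points of $Z$, and each point of $Z$ lies on exactly $r$ rich planes. For $k\ge2$, a line is a $k$-line if and only if it lies on exactly $k$ rich planes.
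\end{theorem}

The planes will be the poles of the Cayley--Bacharach relation. By Proposition \ref{CB} there are non-zero homogeneous rational functions $c_i(P)$ on $V$, unique up to a common factor, which give the relation of degree $s$ on the projection of $Z$ from a general point $P$.

\begin{lemma}\label{norm}
The $c_i$ can be chosen of degree $-r$ and such that:
\begin{itemize}
\item[(a)] $c_i(P+\tau z_i)=c_i(P)$ for all $\tau$;
\item[(b)] all poles of $c_i$ are planes, and a plane missing $z_i$ is neither a pole nor a zero of $c_i$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with any choice of degree $-r$. For $\xi\in V^*$ we have
\[ \sum_i c_i(P)\,\xi(z_i)^s=\xi(P)\,g(P,\xi), \]
where $g$ is a form of degree $s-1$ in $\xi$ and has degree $-r-1$ in $P$. Apply $\square=\sum_j\partial^2/\partial P_j\partial\xi_j$. By Euler's formula the right side becomes $(4+(s-1)+(-r-1))g+\xi(P)\square g=\xi(P)\square g$. So the directional derivatives $\partial_{z_i}c_i$ form a relation of degree $s-1$ on the projection. By Proposition \ref{CB} there is a rational $1$-form $\omega$ on $V$, with coefficients of degree $-1$, such that
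\[ \omega_P(z_i)=\partial_{z_i}c_i/c_i,\qquad \omega_P(P)=0. \]

Let $D$ be an irreducible surface and $\mu_i$ the order of $c_i$ along $D$. As the $z_i$ span $V$, the form $\rho=D\omega$ is regular at a general $P\in D$, and there $\rho_P(z_i)=\mu_i\,dD_P(z_i)$. We claim that $\rho_P=\mu_D\,dD_P$ for an integer $\mu_D$.

If $D$ is a plane, then $\rho_P$ does not depend on $P\in D$ and vanishes on $D$. So the claim holds, and $\mu_i=\mu_D$ for $z_i\notin D$. If $D$ is not a plane, put $\mu_D=\min\mu_i$. The points with $\mu_i=\mu_D$ have a non-zero relation of degree $s$ after projection from a general $P\in D$. If they were coplanar, this projection would be an isomorphism on their plane, against Remark \ref{indep}. So they span $V$, and the claim follows.

Put $\varphi=\prod D^{\mu_D}$. Then $\omega-d\varphi/\varphi$ has no poles and has coefficients of degree $-1$, so it is zero. From $\omega_P(P)=0$ we get $\deg\varphi=0$. The functions $c_i/\varphi$ are as required.
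\end{proof}

We now move $P$ along a line $B$ given by $P(\tau)=P_0+\tau P_1$, where $P_1$ is general. Call $B$ \emph{admissible} if it misses $Z$ and some cone of degree $a$ through $Z$ with vertex $P_1$ does not contain $B$. The same then holds with vertex $P(\tau)$, for general $\tau$. Choose coordinates such that $x_0,x_1$ vanish on $B$, the form $x_2+\tau x_3$ vanishes at $P(\tau)$, and $x_0(z_i)\ne0$. Rescale the $z_i$ so that $x_0(z_i)=1$. The projection of $z_i$ has affine coordinates $y_i=x_1(z_i)$ and $u_i=x_2(z_i)+\tau x_3(z_i)$, and
\begin{equation}\label{mom}
\sum_i c_i\,y_i^ju_i^l=0\qquad\text{for } j+l\le s.
\end{equation}
Consider the following $a\times a$ matrix over $\C(\tau,y)$:
\[ M_{jl}=\sum_i\frac{c_i\,u_i^{\,j+l}}{y-y_i},\qquad 0\le j,l<a. \]
Here $j+l\le s+1$. By \eqref{mom}, $M_{jl}$ vanishes at $y=\infty$ to order at least $r-j-l\ge1$.

\begin{lemma}\label{kappa}
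If $B$ is admissible then $\det M=\kappa(\tau)/\prod_i(y-y_i)$, where $\kappa\ne0$ vanishes at $\tau=\infty$ to order at least $N$. Adding a combination of $x_0,x_1$ to $x_2$ does not change $\kappa$.
\end{lemma}

\begin{proof}
Each index $i$ contributes a matrix of rank one to $M$, so $\prod(y-y_i)\det M$ is a polynomial in $y$. It is constant in $y$, because $\det M$ vanishes at $y=\infty$ to order at least $ar-a(a-1)=N$. The same count works at $\tau=\infty$, where $c_i=O(\tau^{-r})$ and $u_i=O(\tau)$. By \eqref{mom}, replacing $u_i$ by $u_i+\alpha+\beta y_i$ has the same effect on $M$ as replacing it by $u_i+\alpha+\beta y$. This is a unipotent change of rows and columns.

It remains to see that $\kappa\neq0$. For general $\tau$, the curve of degree $a$ in the complete intersection is reduced and can be taken monic in $u$. A general line $y=\bar y$ meets it in $a$ distinct points $(\bar y,\alpha)$. Together with the projection of $Z$, they form a complete intersection of type $(a,b+1)$. Let $(e_i,e_\alpha)$ be its relation of degree $s+1$. Then $(e_i(\bar y-y_i))$ is a relation of degree $s$, so we may assume it equals $(c_i)$. Hence $M_{jl}(\bar y)=-\sum_\alpha e_\alpha\alpha^{j+l}$, and this matrix is invertible since all $e_\alpha\ne0$.
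\end{proof}

\begin{proposition}\label{poles}
The $c_i$ have no zeros and only simple poles. A plane which is a pole of some $c_i$ contains exactly $r$ points $z_j$, and is a pole of the corresponding $r$ functions $c_j$.
\end{proposition}

\begin{proof}
Take $B$ general, so that the $y_i$ are distinct. Fix a finite value of $\tau$, which we may call $0$. Write $\delta(f)$ for the order of pole of $f\in\C(\tau,y)$ along $\tau=0$ (negative for a zero), and put $m_i=\delta(c_i)$. Number the points so that $m_1\ge\dots\ge m_N$.

If $m_1>0$, then $P_0$ is a general point of a plane $H$, and $m_i=0$ for $z_i\notin H$. We take $x_2$ to be an equation of $H$. For $z_i\in H$ we then have $u_i=\tau w_i$, where $(y_i,w_i)$ are affine coordinates of $z_i$ in $H$. By \eqref{mom},
\begin{equation}\label{low}
\delta\Big(\sum_{z_i\in H}c_i\,y_i^jw_i^l\Big)\le l\qquad\text{for }j+l\le s.
\end{equation}
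If $m_1>s$, the leading coefficients would give a relation of degree $s$ on $Z\cap H$. Hence $m_1\le s<r$.

To the minor $\Delta$ of $M$ with row set $J$ and column set $J'$ attach the integer $\nu(\Delta)=r|J|-\sum_{j\in J}j-\sum_{l\in J'}l$. Thus $\nu(\det M)=N$.

\medskip
\noindent{\it Claim:} If $\Delta\ne0$, then $r\,\delta(\Delta)\le m_1+\dots+m_{\nu(\Delta)}$.
\medskip

We use induction on the size, starting from the empty minor. Put $\nu=\nu(\Delta)$. The polynomial $\Delta\prod(y-y_i)$ has degree at most $N-\nu$ in $y$. So its leading coefficient at $\tau=0$ is non-zero at $y_i$ for some $i\ge\nu$, and the residue of $\Delta$ at this $y_i$ has pole order $\delta(\Delta)$.

This residue equals $c_i\Theta(y_i)$, where $\Theta=\sum\pm u_i^{j+l}\Delta_{jl}$ and $\Delta_{jl}$ is obtained from $\Delta$ by deleting row $j$ and column $l$. Indeed, up to sign $\Theta$ is $\Delta$ bordered by the powers of $u_i$, so it is unchanged if the $i$-th summand is dropped from $M$. Put $\epsilon=1$ if $m_i>0$, in which case $\tau$ divides $u_i$, and $\epsilon=0$ otherwise. For some $j,l$ we get
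\[ \delta(\Delta)\le\delta(\Delta_{jl})+m_i-\epsilon(j+l). \]
Put $\nu'=\nu(\Delta_{jl})=\nu-(r-j-l)$. Since $m_i<r$ and $i\ge\nu$,
\begin{equation}\label{step}
r\big(m_i-\epsilon(j+l)\big)\le(r-j-l)\,m_i\le m_{\nu'+1}+\dots+m_\nu .
\end{equation}
This proves the claim. Note that the first inequality in \eqref{step} is strict unless $m_i=0$ or $j=l=0$.

In particular $r\delta(\kappa)\le\sum m_i$. Sum this over all finite values of $\tau$. The right sides add up to $Nr$, and by Lemma \ref{kappa} the left sides add up to at least $Nr$. So equality holds for every $\tau$, and at every step of the induction starting from $\det M$. Each block $m_{\nu'+1},\dots,m_\nu$ is therefore constant, and it is zero unless $j=l=0$. Thus either all $m_i$ vanish, or exactly $r$ of them are non-zero, and these have the common value $m=\delta(\kappa)$.

Suppose $m<0$. Then the non-zero block is the last one, so the $(0,0)$ cofactor of $M$ has $\delta=0$. The other cofactors have $\nu>N-r$, so by the claim they vanish at $\tau=0$, as does $\det M$. Hence the first column of $M$ vanishes at $\tau=0$. This is false for $M_{00}=\sum c_i/(y-y_i)$.

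Suppose $m\ge2$. By \eqref{low}, the leading coefficients $\gamma_i$ of $c_1,\dots,c_r$ satisfy $\sum\gamma_iy_i^j=0$ for $j\le s$ and $\sum\gamma_iw_iy_i^j=0$ for $j\le s-1$. Since $r=s+2$, this forces $w_i$ to be an affine function of $y_i$. So $z_1,\dots,z_r$ are collinear, against Remark \ref{indep}.

Hence $m=1$, and $M_{00}$ is the only entry with a pole. As $\delta(\kappa)=1$, its cofactor is non-zero at $\tau=0$, and there it has at least $N-r$ poles $y_i$. None of them comes from a point of $H$, for which $c_iu_i^2$ vanishes at $\tau=0$. So $H$ contains only $r$ points of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inc}]
Let $Z^*$ be the set of poles. By Proposition \ref{poles}, $1/c_i$ is the product of the rich planes through $z_i$. So there are $r$ of these, and $|Z^*|=N$.

Let $H$ be rich and $P\in H$ general. The functions $(Hc_i)|_H$, for $z_i\in H$, give a relation of degree $r-2$ on the $r$ collinear images of these points. By Lagrange interpolation, the function
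\[ (Hc_i)|_H\cdot\prod_{z_j\in H,\ j\ne i}\det\nolimits_H(z_i,z_j,P) \]
does not depend on $i$. By Lemma \ref{norm}(a) it is invariant under translation by each $z_i\in H$. These points span $H$, so it is constant. Comparing linear factors, we see that a line of $H$ through $z_i$ lies on as many rich planes as it has points of $Z$.

Now suppose that some $k$-line $\ell$ lies on no rich plane. Then $kr\le N$, so $k<b$, and the general projection of $\ell$ is not a component of the curve of degree $a$. Thus $B$ is admissible for general $P_0\in\ell$ and general $P_1$. It meets the rich planes at $N$ distinct points, all different from $P_0$. At each of them, with $x_2$ chosen as above, only $M_{00}$ can have a pole, and it is simple. So $\kappa$ has at most $N$ poles, counted with multiplicity, and by Lemma \ref{kappa} it has no finite zero. But at $\tau=0$ the points of $\ell$ have the same image $(y_i,u_i)$. There $\det M$ has fewer than $N$ poles in $y$, all simple, and vanishes to order $N$ at $y=\infty$. So $\kappa(0)=0$, a contradiction.

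Thus each $k$-line lies on exactly $k$ rich planes. Since $\sum_\ell k_\ell(k_\ell-1)=N(N-1)$, the secants account for all pairs of rich planes.
\end{proof}

\begin{remark}\label{dual}
Theorem \ref{inc} is symmetric in $Z$ and $Z^*$. So whatever we deduce from it about the $r$ points in a rich plane also holds for the $r$ rich planes through a point of $Z$, viewed as points of a dual plane. For $p\in Z$ on $H\in Z^*$, let $n_k(p,H)$ be the number of $k$-lines through $p$ in $H$. It has the same meaning in both pictures.
\end{remark}

\begin{corollary}\label{count}
\begin{itemize}
\item[(a)] Let $t_k$ be the number of $k$-lines in a given rich plane, or through a given point of $Z$. Then
\[ \textstyle\sum\binom k2t_k=\binom r2,\quad \sum(k-1)t_k=N-1,\quad \sum\binom{k-1}2t_k=\binom{a-1}2+\binom{b-1}2. \]
\item[(b)] Any plane contains at most $r$ points of $Z$, and any point of $\pp^3$ lies on at most $r$ rich planes.
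\item[(c)] If $\ell$ is a $k$-line, exactly $(a-k)(b-k)$ points of $Z$ lie on no rich plane through $\ell$, and exactly as many rich planes miss $Z\cap\ell$.
\item[(d)] If $\ell$ is an $a$-line or a $b$-line, then any other secant meeting $\ell$ does so at a point of $Z$, and $Z\setminus\ell$ is non-degenerate.
\end{itemize}
\end{corollary}

\begin{proof}
For (a), count the pairs of points in the plane, count the other rich planes, and subtract. For (b), take a point $p\in Z$ in a plane which is not rich. The secants through $p$ in that plane lie on disjoint sets of rich planes, so they satisfy $\sum k_\ell\le r$. For (c), the rich planes through $\ell$ cover $k+k(r-k)$ points. For (d), the secant lies on a rich plane not containing $\ell$, which by (c) meets $\ell$ at a point of $Z$. Finally $N-b>r$, so $Z\setminus \ell$ is not coplanar.
\end{proof}

By (d), $Z$ is ruled as soon as it is partitioned by $a$-lines or by $b$-lines.

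\section{The range $b\ge 2a-2$}\label{large}

\begin{proposition}\label{bound}
Assume $b\ge a+2$, and let $p\in Z$ lie on no $b$-line. Then $b\le2a-2$. If $b=2a-2$, each rich plane through $p$ contains at most $a$ secants through $p$.
\end{proposition}

\begin{proof}
Let $F(P,x)$ be the equation of the cone of degree $a$ through $Z$ with general vertex $P$, written with coprime coefficients of degree $d$ in $P$. Put $\mathcal E=\sum P_j\partial/\partial x_j$ and $\mathcal D=\sum x_j\partial/\partial P_j$. Then $\mathcal EF=0$, so $\mathcal E\mathcal DF=(d-a)F$. Also $\mathcal DF$ vanishes on $Z$, since $F(P,z_i)=0$ for all $P$. For a linear form $\lambda\neq0$, it follows that
\[ \lambda(P)\,\mathcal DF-(d-a)\lambda(x)F \]
is a cone of degree $a+1<b$ through $Z$ with vertex $P$. So it is a multiple of $F$, and by Gauss's lemma $F$ divides $\mathcal DF$. Comparing degrees in $P$ gives $\mathcal DF=0$. Hence $d=a$ and $F(P+\tau x,x)=F(P,x)$.

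Let $\eta_P$ be the differential of $F(P,\cdot)$ at $p$. It is non-zero for general $P$, because the projection is a reduced complete intersection, and it vanishes on $p$ and on $P$. For $w\in V$ we have $F(P+\tau p,p+\epsilon w)=F(P-\tau\epsilon w,p+\epsilon w)$. Since $F(\cdot,p)=0$, the terms linear in $\epsilon$ give $\eta_{P+\tau p}=\eta_P$. Thus $\eta=R\eta'$, where $R$ is a form and $\eta'$ is a foliation on $\pp(V/p)$ of degree $e'=a-1-\deg R$.

Let $H$ be a rich plane through $p$. For general $P\in H$ the cone contains $r>a$ lines of $H$, so it contains $H$. Hence for $P\in H$ we have $\eta_P=h(P)H$, where $h$ is a form of degree $a$ on $H/p$. So $\eta'$ has at least $r-\deg R=b+e'$ invariant lines coming from rich planes. If $e'=0$ they are concurrent, and $p$ lies on a $b$-line. Therefore $e'\ge1$, and Proposition \ref{fol} gives $b\le2e'\le2a-2$.

If $b=2a-2$, then $R$ is constant, so $h\ne0$. A secant through $p$ in $H$ lies on a second rich plane, so it is a zero of $h$.
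\end{proof}

\begin{corollary}\label{lines}
If $b\ge2a-1$, or if $b=2a-2\ge6$ and $Z$ has a $b$-line, then $Z$ is partitioned by $b$-lines.
\end{corollary}

\begin{proof}
In the first case every point lies on a $b$-line. Two such lines cannot meet, since $2b-1>r$. In the second case, remove the $b$-line and apply the first case.
\end{proof}

\subsection{The case $b=2a-2$}
For the rest of this section we assume that $b=2a-2$, that $e=a-1\ge3$, and that $Z$ has no $b$-line. Thus $N=2e(e+1)$, $r=3e$, and every secant has at most $e+1$ points. By Corollary \ref{count}(b), both $Z$ and $Z^*$ are stable.

Count the triples $p\in\ell\subset H$ formed by a point of $Z$, a secant and a rich plane. Proposition \ref{bound} gives $\sum k_\ell^2\le Nra$, that is,
\[ \sum k_\ell\le N(ra-N+1)=N^2/2+N. \]
This is the reverse of the inequality in Proposition \ref{frame}. So equality holds there, for $Z$ and for $Z^*$, and we give both their balanced metrics. Moreover, \emph{in a rich plane each point of $Z$ lies on exactly $e+1$ secants}. Hence $\sum kt_k=3e(e+1)$ for each rich plane and for each point, and Corollary \ref{count}(a) yields
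\begin{equation}\label{ids}
\sum_{k\ge4}(k-3)t_k=t_2-3,\qquad \sum_{k\ge4}(k-2)(k-3)t_k=3(e-1)(e-2).
\end{equation}
The rich planes meeting a given one along a $2$-line are orthogonal to it in the dual space, so they have a common point. Thus
\begin{equation}\label{t2}
t_2\le 3e\quad\text{in every rich plane.}
\end{equation}

We say that a secant $\ell$ is \emph{$m$-symmetric} if each point of $Z\cap\ell$ is fixed by an automorphism of $\ell$ of order $m$ preserving $Z\cap\ell$. Every $3$-line is $2$-symmetric.

\begin{lemma}\label{caseA}
If a rich plane $H$ contains an $(e+1)$-line, then $e\in\{3,5\}$ and all secants in $H$ are $2$-symmetric.
\end{lemma}

\begin{proof}
Let $\ell_0$ be such a line. For each of the $2e-1$ other points $q$ of $Z\cap H$, the $e+1$ secants through $q$ in $H$ are those joining it to $Z\cap\ell_0$. So every secant in $H$ meets $\ell_0$ at a point of $Z$. If $q$ lies on two $2$-lines of $H$, it is orthogonal to $\ell_0$. This happens for at most one $q$, which lies on at most $e$ of them. Thus $t_2\le3e-2$. If $\ell_0$ were the only $(e+1)$-line in $H$, then \eqref{ids} would give
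\[ 3(e-1)(e-2)\le(e-2)(t_2-3)+(e-2)\le(e-2)(3e-4), \]
which is false. So there is a second one, $\ell_1$, meeting $\ell_0$ at a point $o\in Z$.

Each of the remaining $e-1$ points projects $Z\cap\ell_0$ onto $Z\cap\ell_1$. Fix one of them, $q$. Projecting from $q$, and back from any remaining point $q'$, gives $e-1$ distinct automorphisms of $\ell_0$ which preserve $Z\cap\ell_0$ and fix $o$. The group of all such automorphisms is finite, so it is cyclic with a second fixed point $o'$. For $q'\ne q$ this point must be $qq'\cap\ell_0$. So $o'\in Z$, and the group has order exactly $e-1$. Also, all the $q'$ lie on the line $qo'$, which meets $\ell_1$ in $Z$ and is therefore a third $(e+1)$-line. By \eqref{ids}, the other secants in $H$ have at most $3$ points.

Call $o,o'$ a pair of poles of $\ell_0$. On the sphere $\ell_0$ with its balanced metric, the poles are antipodal and the other points of $Z$ form a regular $(e-1)$-gon on the equator. Each of the $e+1$ rich planes through $\ell_0$ contains two more $(e+1)$-lines, which meet $\ell_0$ at a pair of poles. By \eqref{ids}, no point of $Z$ lies on more than three $(e+1)$-lines. Hence every point of $Z\cap\ell_0$ is a pole. So a vertex of the polygon has its antipode in the polygon, and is at a right angle to all other vertices. Thus $e-1\in\{2,4\}$, and $\ell_0$ is $2$-symmetric.
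\end{proof}

\begin{lemma}\label{caseB}
If a rich plane $H$ contains no $(e+1)$-line, then either $e=4$ and all secants in $H$ are $3$-symmetric, or $e=5$ and they are all $2$-symmetric.
\end{lemma}

\begin{proof}
By \eqref{ids} we have $e\ge4$ and $3(e-1)(e-2)\le(e-2)(t_2-3)$. By \eqref{t2} this is an equality. So only $k=2,3,e$ occur, and $(e-3)t_e=3(e-1)$. Thus $(e,t_e)$ is $(4,9)$, $(5,6)$, $(6,5)$ or $(9,4)$. The $e$-lines cover at least $et_e-\binom{t_e}2$ points, which exceeds $3e$ in the last two cases. At each point of $Z\cap H$ we have $n_3+(e-2)n_e=2e-2$.

\medskip
\noindent\underline{Case $e=4$}. There are $12$ points, nine $4$-lines, and $n_4\le3$. So $n_4=3$ and $n_3=0$ at every point, and any two $4$-lines meet in $Z$. Let $\ell_1,\ell_2,\ell_3$ be the $4$-lines through a point $o$, and let $q,q'$ be the two points on none of them. Both project $Z\cap\ell_1$ onto $Z\cap\ell_2$. The resulting automorphism of $\ell_1$ fixes $o$. If it fixed another point of $Z$, then $qq'$ would be a $4$-line containing $q$, $q'$ and a point of each $\ell_i$, which is absurd. So it has order $3$.

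\medskip
\noindent\underline{Case $e=5$}. There are $15$ points, six $5$-lines $\ell_1,\dots,\ell_6$, and $n_5\le2$. So the points are the $p_{ij}=\ell_i\cap\ell_j$, and $n_3=2$. A $3$-line corresponds to a splitting of the six indices into three pairs. Of the three splittings containing a given pair, exactly one fails to give a line. For $p_{12}$, say it is $12|34|56$. Then the other splittings containing $34$ or $56$ do give lines. Project $\ell_1$ to $\ell_2$ from $p_{34}$, and back from $p_{56}$. This fixes $p_{12}$, exchanges $p_{13},p_{14}$, and exchanges $p_{15},p_{16}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Theorem \ref{three} and Corollary \ref{lines}, we may keep the assumptions of this subsection. By the two lemmas $e\in\{3,4,5\}$ and all secants are $m$-symmetric, where $m=3$ for $e=4$ and $m=2$ otherwise.

For $p\in Z$, let $R_p$ be the unitary reflection with root $p$ and eigenvalue $\exp(2\pi i/m)$. It preserves every line through $p$. By Proposition \ref{frame}, it permutes the points of $Z$ on each secant through $p$. So $R_p(Z)=Z$.

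Let $W$ be the group generated by the $R_p$. By stability, $Z$ does not lie in the union of two complementary proper subspaces. So $W$ is irreducible, and an element fixing all points of $Z$ is a scalar. Its determinant is an $m$-th root of unity, so $W$ is finite.

Every root of $W$ belongs to $Z$. Indeed, let $f$ be the product of the equations of the mirrors whose roots are not in $Z$. Then $W$ preserves $f$ up to scalars. Each $R_p$ fixes $f$, as $f$ is non-zero on its mirror, so $W$ fixes $f$. But a reflection whose mirror is a simple factor of $f$ does not fix $f$. So $f$ is constant.

By \cite{ST}, the irreducible reflection groups of rank $4$ are the imprimitive groups $G(n,n',4)$ and the groups $S_5$, $F_4$, $G_{29}$, $H_4$, $G_{31}$, $G_{32}$. The latter have $10$, $24$, $40$, $60$, $60$, $40$ mirrors. For an imprimitive group, a coordinate plane contains at least half of the roots, whereas $r<N/2$. Now $N=24,40,60$ for $e=3,4,5$, and $G_{29}$ has no reflection of order $3$. So $W$ is $F_4$ for $e=3$, $G_{32}$ for $e=4$, and $H_4$ or $G_{31}$ for $e=5$.
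\end{proof}

\section{On the range $a\le5$}\label{small}

After Theorems \ref{three} and \ref{A}, five types are left:
\begin{equation}\label{types}
(4,4),\quad(4,5),\quad(5,5),\quad(5,6),\quad(5,7).
\end{equation}
We first find a line that can be removed by Lemma \ref{remove}, and then argue by induction. We will use the fact that the three diagonals of a complete quadrilateral are not concurrent.

\subsection{Existence of a long line}

\begin{lemma}\label{eleven}
If $11$ points in a plane, no five collinear, satisfy $t_3+3t_4=21$, then $t_4=6$.
\end{lemma}

\begin{proof}
Counting pairs gives $t_2=3t_4-8$, so $\sum kt_k=47+t_4$. By Proposition \ref{frame}, $t_4\ge5$. A point lies on at most three $4$-lines. Given $t$ of the $4$-lines, let $x_j$ be the number of points on exactly $j$ of them. Then
\[ x_2+2x_3=4t-11+x_0,\qquad x_2+3x_3\le\tbinom t2. \]
For $t=7$ we get $x_3\ge6$ and $x_2+3x_3\ge23$, which is impossible. So it remains to exclude $t=t_4=5$, $t_3=6$. Here $x_0+x_3\le1$. Every $3$-line contains a point lying on at most one $4$-line.

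If $x_0=1$, then $x_1=0$ and all $3$-lines pass through one point, so $t_3\le5$. If $x_0=x_3=0$, then $x_1=2$. A $3$-line through just one of these two points is a diagonal of the quadrilateral formed by the $4$-lines missing that point. So $t_3\le2+2+1$.

If $x_3=1$, then any two $4$-lines meet in the set. We may assume that three are vertical and two are horizontal. Apart from two points at infinity, the $i$-th vertical line contains points at heights $0$, $1$, and a point $q_i$ at height $h_i$. Points at heights $y_1,y_2,y_3$ on these lines are collinear when $\sum\lambda_iy_i=0$, for certain non-zero $\lambda_i$ with sum $0$.

Call a $3$-line \emph{simple} if it contains only one $q_i$. This means $\lambda_ih_i=-\lambda_j$ for some $j\ne i$. A non-horizontal $3$-line containing $q_i,q_j$ but not $q_k$ requires $\lambda_ih_i+\lambda_jh_j\in\{0,-\lambda_k\}$. This fails in two situations.
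\begin{itemize}
\item Both $q_i$ and $q_j$ lie on simple lines. Then the sum is $\lambda_i$, $\lambda_j$, $\lambda_k$ or $-2\lambda_k$.
\item The point $q_i$ lies on two simple lines. Then $\lambda_j=\lambda_k$, which holds for at most one $i$, and the condition would give $h_j\in\{0,1\}$.
\end{itemize}
At most one $3$-line is horizontal. So if some $q_i$ lies on no simple line, there are at most $2+3$ or $3+2$ three-point lines, listing the simple ones first. Otherwise there are at most $4+1$. In all cases $t_3\le5$.
\end{proof}

\begin{proposition}\label{long}
For the types \eqref{types}, $Z$ has an $a$-line or a $b$-line.
\end{proposition}

\begin{proof}
Assume that every secant has fewer than $a$ points. We apply Corollary \ref{count}(a) to the rich planes.

\medskip
\noindent\underline{Type $(4,4)$}. Here $t_3=6$, $t_2=3$, and $n_2$ is even. So the $2$-lines of a rich plane form a triangle. Dually, each point is on three $2$-lines, any two of which span a rich plane. Hence there is a tetrahedron of $2$-lines with rich faces. Each face has four more points, so $N\ge20$. Contradiction.

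\medskip
\noindent\underline{Type $(4,5)$}. Here $t_3=9$. But each of the $8$ points is on at most three $3$-lines, so $t_3\le 8$.

\medskip
\noindent\underline{Type $(5,7)$}. By Lemma \ref{eleven}, every rich plane has $t_4=6$. The number of $4$-lines would be $35\cdot6/4$, which is not an integer.

\medskip
\noindent\underline{Type $(5,6)$}. Here $t_3=16-3t_4$ and $t_2=3t_4-3$, so $1\le t_4\le5$. If $t_4=5$, the ten points are the intersections of five lines and $t_3=0\neq1$. So $t_4\le4$.

Let $\ell$ be a $4$-line, and let $H$ be one of the two rich planes missing $Z\cap\ell$. The rich planes through $\ell$ cut $H$ in four secants through the point $x=H\cap\ell\notin Z$. If one of them is a $k$-line, its $k-1$ rich planes not containing $\ell$ miss $Z\cap\ell$. So they are $2$-lines, except possibly for one $3$-line. In the exceptional case Lemma \ref{eleven} applies to $(Z\cap H)\cup\{x\}$ and gives $t_4=5$ for $H$, which we have excluded.

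Call four $2$-lines of a rich plane through a point outside $Z$ a \emph{star}. Each $4$-line gives two stars, and it is determined by either of them. So there are at least $\sum_H t_4(H)/2$ stars, and some rich plane has at least $t_4/2>0$ of them. For this plane $t_2\ge4$, so $t_4\ge3$ and there are two stars. Then $t_2\ge7$, so $t_4=t_3=4$.

Four $4$-lines on ten points form a complete quadrilateral. Write the plane as $u_1+\dots+u_4=0$, with $4$-lines $u_i=0$. The points are the six vertices $v_{ij}$ and one more point $q_i$ on each line. If $q_1,q_2,q_3$ were collinear, the other three $3$-lines would join them to $q_4=(\alpha,\beta,\gamma,0)$. This gives $q_1=(0,\beta,\gamma,\alpha)$, $q_2=(\alpha,0,\gamma,\beta)$, $q_3=(\alpha,\beta,0,\gamma)$, which are not collinear. So the $3$-lines are $q_iq_jv_{kl}$, $\{i,j,k,l\}=\{1,2,3,4\}$, for four of the pairs $ij$. The other two pairs give triangles $q_iq_jv_{kl}$ of $2$-lines, and the remaining $2$-lines are the three diagonals. A star must then consist of one side of each triangle and two diagonals. So its center has all coordinates $\pm1$. Write $q_1=(0,\alpha,\beta,\gamma)$. Up to symmetry there are two cases.
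\begin{itemize}
\item The triangles belong to $12$ and $34$. Then $q_3=(\beta,\alpha,0,\gamma)$, $q_4=(\gamma,\alpha,\beta,0)$ and $q_2=(\beta\gamma,0,\beta^2,\gamma^2)$. The coordinates sum to zero, so $\beta\ne\pm\gamma$. Thus $q_1v_{34}$ is in no star, and by symmetry neither is any $q_iv_{kl}$. So every star contains $q_1q_2$ and $q_3q_4$, and there is at most one.
\item The triangles belong to $24$ and $34$. Then $q_2=(\alpha,0,\beta,\gamma)$, the points $q_3,q_4$ are as before, and the $3$-line $q_2q_3v_{14}$ gives $\alpha=\beta$. The line $q_2q_4$ is $u_1+3u_2-u_3=0$, so it is in no star, and by symmetry neither is $q_3q_4$. A star would contain sides through $v_{13}$ and $v_{12}$. But one of its two diagonals passes through one of these points. So there is no star.
\end{itemize}
Both cases contradict the existence of two stars.

\medskip
\noindent\underline{Type $(5,5)$}. Here $t_3=12-3t_4$, $t_2=3t_4$ and $3n_4+2n_3+n_2=8$. Nine points carry at most three $4$-lines. Also $t_4\ne1$, since otherwise each point of the $4$-line has odd $n_2$ and $t_2\ge4$.

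If $t_4=2$, the two $4$-lines meet at a point $o\in Z$, as otherwise $t_3\le4$. Let $q,q'$ be the remaining points. Each lies on at most three $3$-lines other than $qq'$, and on at most two if $qq'$ contains a third point of $Z$ different from $o$. As $t_3=6$, a rich plane containing a $4$-line is of one of three kinds.
\begin{itemize}
\item[(I)] $t_4=2$ and $qq'$ is a $2$-line. Projecting from $q$ and back from $q'$ permutes the points of a $4$-line and fixes only $o$ among them. So the $4$-lines are equianharmonic. The $2$-lines are the sides of the triangle $oqq'$ and three lines pairing off the other six points.
\item[(II)] $t_4=2$ and $o\in qq'$. Say $q$ is on three further $3$-lines and $q'$ on two. With $o$ at infinity, the same map is a translation, carrying two of the three other points into $Z$. So the $4$-lines are harmonic. We have $n_2=0$ at $o$ and $q$. The point $q'$ is on two $2$-lines, whose other ends lie on different $4$-lines and have $n_2=3$.
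\item[(III)] $t_4=3$. The $4$-lines form a triangle, with two more points $u_i,v_i$ on the $i$-th side. With suitable names the $3$-lines are the $u_iv_jv_k$. The $2$-lines are the $u_iu_j$ and the lines joining $u_i,v_i$ to the opposite vertex. By Menelaus' theorem, the cross ratio of $u_i,v_i$ and the two vertices is the same on each side. It is not $-1$, since $u_1,u_2,u_3$ are not collinear.
\end{itemize}
From this list we read off two facts.
\begin{itemize}
\item[(i)] If a $2$-line has no point of $Z$ in common with some $4$-line of the plane, both its ends have $n_2\ge2$ and $n_4\le1$.
\item[(ii)] In kinds I and III, if one end of a $2$-line has $n_2=1$, then the other has $n_2=1$ or $n_4=2$.
\end{itemize}

There is a $4$-line $\ell$, since otherwise $\sum k_\ell=25\cdot12$, against Proposition \ref{frame}. Exactly one rich plane $H$ misses $Z\cap\ell$. As before, the rich planes through $\ell$ cut a star on $H$. It covers eight points, so $t_2\ge4$ and $H$ is not of kind II. In kind III, it would consist of $u_1u_2$, say, and three concurrent lines joining the vertices to $v_1$, $v_2$ and one of $u_3,v_3$. Since $v_1,v_2,u_3$ are collinear, this last point is the harmonic conjugate of $u_3$, which we have excluded. So $H$ is of kind I.

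Choose a point $p\ne o$ of $Z$ lying on a $4$-line $m$ of $H$ and on a line $H\cap H'$ of the star, where $H'\supset\ell$. Then $n_2(p,H)=1$, while (i) gives $n_2(p,H')\ge2$ and $n_4(p,H')\le1$. By (ii) and Remark \ref{dual}, the rich planes through $p$ form a configuration of kind II. So one of them, $H''$, contains both $4$-lines through $p$ and has $n_2(p,H'')=0$. Then $H''$ is of kind II. Thus $Z\cap m$ is both harmonic and equianharmonic. Contradiction.
\end{proof}

\subsection{The induction}
Let $\ell$ be a $b$-line. The rich planes through $\ell$ divide $Z\setminus\ell$ into $b$ \emph{slices} of $a-1$ points. By Corollary \ref{count}(d), a collinear slice spans an $a$-line. These $a$-lines are pairwise disjoint, because by Corollary \ref{count}(a) no point of $\ell$ lies on two of them.

\begin{lemma}\label{real}
If $\ell$ is a $b$-line and $Z\setminus\ell$ is $D_4$ or $F_4$, then at least two slices are collinear.
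\end{lemma}

\begin{proof}
Otherwise at least $b-1\ge3$ of the planes are spanned by roots, so $\ell$ and all $b$ planes are real. In the dual real projective space the roots define the Coxeter arrangement, whose chambers are simplices. The real planes through $\ell$ form a line which meets the mirrors in exactly $b$ points. Two consecutive ones are vertices of the arrangement. So a segment in an open chamber joins two of its vertices, which is impossible in a simplex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
We show that the types \eqref{types} are ruled, in the order listed, using Proposition \ref{long}. If $a<b$ and there is no $b$-line, we remove an $a$-line. The rest is ruled and has at most $a$ collinear points, so $Z$ is partitioned by $a$-lines. We may therefore assume that there is a $b$-line $\ell$. Put $Z'=Z\setminus\ell$. We are done if $Z'$ is partitioned by $b$-lines, and by Theorem \ref{A} this covers the types $(4,5)$ and $(5,7)$.

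\medskip
\noindent\underline{Type $(4,4)$}. We may assume $Z'=D_4$. By Lemma \ref{real} there are two disjoint $4$-lines $m,m'$. Then $Z\setminus m$ has a $4$-line, so it is a grid by Theorem \ref{three}, and $Z$ is ruled.

\medskip
\noindent\underline{Type $(5,5)$}. A $(4,5)$-geproci set with a $5$-line is partitioned by $5$-lines, as we just saw. So it suffices to find two disjoint $5$-lines. Suppose there are none. Then at most one slice is collinear, $Z'$ has no $5$-line, and $Z'$ is partitioned by skew $4$-lines $m_1,\dots,m_5$. A line $m_j$ which meets $\ell$ is spanned by a slice, so we may assume that $m_1,\dots,m_4$ are skew to $\ell$.

We describe lines by matrices, as in \cite{Fav}. Write $V=\C^2\oplus\C^2$, so that $m_1=0\oplus\C^2$ and $m_2,m_3,m_4,m_5,\ell$ are the graphs of matrices $0,I,A,C,C'$. By Corollary \ref{count}(c) for $Z'$, projection from one $m_j$ identifies the four points on each of the others. Projection from the graph of $X$ is $(v,w)\mapsto w-Xv$. So the points on all the $m_j$ are given by a single set $S\subset\pp^1$ of four points, and $S$ is preserved by $A$, $A-I$, $C$, $C-I$, $C-A$.

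As $Z'$ has no $5$-line, $A$ and $C$ are not both scalar. Two matrices differing by $I$ cannot both have trace zero. So $S$ has an automorphism of order at least $3$, and $S$ is harmonic or equianharmonic.

Suppose $m_5$ is skew to $\ell$. Then each slice misses exactly one $m_j$, and each $m_j$ is missed by exactly one slice. So any four of the five rich planes through $\ell$ are projectively equivalent to $S$. Fixing three of them, we see that the five are equivalent to $\{0,1,\infty,-1,2\}$ in the harmonic case. In the equianharmonic case they are equivalent to $\{1,\zeta,\zeta^2,0,\infty\}$, with $\zeta$ a primitive cube root of unity. But $\{0,\infty,-1,2\}$ is not harmonic and $\{0,\infty,1,\zeta\}$ is not equianharmonic.

So $m_5$ meets $\ell$, and the other four slices cover the points on $m_1,\dots,m_4$. Hence $C'$, $C'-I$, $C'-A$ also preserve $S$. These slices are not collinear, so $A$ and $C'$ are not both scalar. The automorphism group of $S$ is finite. After conjugation, all matrices preserving $S$ therefore lie in $\C^*\HH$, where $\HH\subset M_2(\C)$ is the real quaternion algebra. Comparing the components along $i,j,k$, we see that if $X$ is not scalar and $X,X-I\in\C^*\HH$, then $X\in\HH$. In the same way, if $A\in\HH$ is not scalar, $X$ is scalar and $X-A\in\C^*\HH$, then $X$ is real. It follows that $C,C'\in\HH$. So $C-C'$ is invertible and $m_5$ is skew to $\ell$. Contradiction.

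\medskip
\noindent\underline{Type $(5,6)$}. By Theorem \ref{A} we may assume $Z'=F_4$, which has no five collinear points. So $\ell$ is the only $6$-line. By Lemma \ref{real} there is a $5$-line $m$, and $Z\setminus m$ is partitioned by five lines. If $\ell$ were one of them, each of the others would have five points in $Z'$. So they are $5$-lines of $Z$, and together with $m$ they partition $Z$.
\end{proof}

\section{Further considerations}\label{further}

\begin{corollary}
\begin{itemize}
\item[(a)] Apart from the Penrose and $H_4$ configurations, a non-degenerate $(a,b)$-geproci set which is neither a grid nor a half grid satisfies $6\le a\le b\le2a-3$.
\item[(b)] A half grid with $m\ge3$ points on each of $n$ skew lines has $n\le2m-2$. Equality holds exactly for the $D_4$, $F_4$ and Klein configurations.
\end{itemize}
\end{corollary}

\begin{proof}
Part (a) combines Theorems \ref{A} and \ref{B}. In (b), let $n\ge2m-2$. The set is not a grid, so it does not also consist of $n$ points on each of $m$ skew lines. Hence it is one of the three ruled exceptions in Theorem \ref{A}.
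\end{proof}

The range in (a) is not empty. It contains a $(10,12)$-geproci set from \cite{book}, which is a union of two copies of $H_4$. In that range the bounds on $\sum k_\ell$ used in section \ref{large} no longer coincide, and our argument does not produce reflections. So the following question from \cite{book} stays open.

\begin{question}
Are there only finitely many non-degenerate geproci sets in $\pp^3_\C$, up to projective equivalence, which are neither grids nor half grids?
\end{question}

\end{document}
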